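\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\ANE}{\mathbf{ANE}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Approximate Nash Equilibria of Large Games:\\
A Short Proof of the Exponential Query Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a randomized algorithm needs
$2^{\Omega(n)}$ payoff queries to find a $(1/200)$-approximate Nash equilibrium
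of a binary-action game with $n$ players, even if it only has to succeed with
probability $2^{-cn}$, for some constant $c>0$. This contains the
$2^{\Omega(n/\log n)}$ bound of Chen, Cheng and Tang \cite{CCT15} and matches the
later bound of Rubinstein \cite{Rub16}.

Earlier proofs embed a long path in a Lipschitz map and then simulate that map by
a game. We define the game directly from a sequence of random sign vectors, using
one threshold rule. The only outside result in the proof is Hoeffding's
inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Equilibria exist in all finite games \cite{Nas50}, but in a game with many
players it may take a great deal of information about the payoffs to locate one.
The payoff query model measures how much. An algorithm faces an unknown game with
$n$ players, two actions per player, and payoffs in $[0,1]$. In one query it names
a pure strategy profile and learns what each player earns there. It may be adaptive
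and randomized, and its computation is free. Its goal is an
\emph{$\eps$-approximate Nash equilibrium} ($\eps$-ANE): a mixed profile from which
no player can gain more than $\eps$ by deviating. The whole game can be read with
$2^n$ queries. This paper gives an elementary proof that exponentially many
queries are needed, already for constant $\eps$.

\subsubsection*{Prior Results and Related Work}

Hart and Nisan \cite{HN13} proved an exponential lower bound for deterministic
algorithms and asked about randomized ones. Babichenko \cite{Bab16} proved a
randomized $2^{\Omega(n)}$ bound for the more demanding notion of an
$\eps$-well-supported equilibrium. Chen, Cheng and Tang \cite{CCT15} transferred it
to $\eps$-ANE by replacing each player with $O(\log n)$ players who vote, and
obtained $2^{\Omega(n/\log n)}$. Rubinstein \cite{Rub16} removed the logarithm, and
his bound holds even when a small constant fraction of the players may be far from
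best responding.

All three randomized bounds rest on the hard Brouwer functions of Hirsch,
Papadimitriou and Vavasis \cite{HPV89}, or on Rubinstein's Euclidean version of
them. So do the communication lower bounds of \cite{BR16,GR18} and the recent query
lower bound for min-max optimization \cite{BCCH26}. See \cite{Rou18,Bab19} for
expositions.

\subsubsection*{Our Results}

As in \cite{CCT15}, let $\QC_p(\ANE(n,\eps))$ be the least $q$ for which some
randomized algorithm, on every binary-action $n$-player game, makes at most $q$
queries and finds an $\eps$-ANE with probability at least $p$.

\begin{theorem}[Main]\label{thm:main}
Let $\eps=1/200$ and $c=10^{-8}$. For all sufficiently large $n$,
\[
\QC_p(\ANE(n,\eps))>2^{cn},\quad\text{where } p=2^{-cn}.
\]
\end{theorem}

Since $\QC_p$ is nondecreasing in $p$, the main theorem of \cite{CCT15} follows at
once.

\begin{corollary}
With the same $\eps$ and $c$, and with $p=2^{-cn/\log n}$, we have
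$\QC_p(\ANE(n,\eps))\ge 2^{\Omega(n/\log n)}$.
\end{corollary}

Every $\eps$-well-supported equilibrium is an $\eps$-ANE, so Babichenko's bound
is also a consequence of Theorem~\ref{thm:main}. The order of growth in the theorem
is due to Rubinstein; our contribution is the proof. We do not reprove the second
result of \cite{CCT15}, a generic reduction between the two notions of
approximation.

\subsubsection*{Continuous Maps vs Discrete Labels}

The simplest earlier proof that we know is Rubinstein's
\cite[Sections 3 and 4]{Rub16}. It starts from the hardness of finding the end of a
line, and embeds the line in a cube with an error-correcting code. It then builds a
displacement field in a tube around the line, and verifies that the field is
Lipschitz and that it is small only near the end. Last, it simulates the field by a
discretized imitation game with binary actions. The proof in \cite{CCT15} needs an
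analogous chain, inside Babichenko's theorem, and adds one more reduction.

We construct no continuous map. Expected payoffs are continuous in the mixed
strategies however abruptly the payoffs vary, so we are free to base the payoffs on
a discontinuous \emph{label} of the pure profile. The geometric analysis of the
tube is then replaced by three inequalities about the distribution of the label.

\subsubsection*{Our Approach}

We hide random sign vectors $v_0,v_1,\ldots,v_{T+1}$ of length about $n/2$, with $T$
exponential in $n$. Half of the players jointly choose a sign vector $a$. Its label
$\ell(a)$ is the last $t\le T$ for which $a$ has correlation at least $3/4$ with
\[
v_{t-1}+2v_t+4v_{t+1},
\]
or $0$ if there is no such $t$. The other half of the players force the mean of $a$
to be close to the mean of $v_{\ell(a)}$.

Players randomize independently, so in an equilibrium the correlation of $a$ with
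$v_t$ is almost always close to the probability that the label is $t$. Ignore the
rare exceptions, and let $m$ be the largest label that occurs. The increasing weights
$1,2,4$ force the label to be always at least $m-1$, then always at least $m$, and
then, unless $m=T$, always at least $m+1$. So $m=T$, and the equilibrium reveals
$v_T$. On the other hand, a query is very unlikely to uncover more than two new
vectors of the sequence.

To our knowledge, the labeling rule and its analysis are new. The surrounding ideas
are borrowed. Hiding a long path goes back to \cite{HPV89,HN13}, and placing its
vertices far apart to \cite{Rub16}. Concentration over independent players is also
how \cite{CCT15} absorbs the errors that an ANE allows. Our pairs of players are a
version of the arithmetic gadgets of Daskalakis, Goldberg and Papadimitriou
\cite{DGP09}, in the role usually played by the imitation games of McLennan and
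Tourky \cite{MT05}. The proof of Lemma~\ref{lem:hide} is the ``zero-chain''
argument from optimization lower bounds \cite{WS16,CDHS17}. Finally, the rule was
suggested by maps in infinite dimension that avoid fixed points by shifting along a
sequence of vectors \cite{Kak43,LS85}, and by the layers of the tube in
\cite{HPV89}, which point forward near the path and backward farther out.

\subsubsection*{Organization}

Section~\ref{sec:prelim} fixes notation and parameters. Section~\ref{sec:game}
defines the game and locates its approximate equilibria. Section~\ref{sec:proof}
shows that they are hard to find, which proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclude} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$. The two actions of each player are called $-1$ and
$1$, and a mixed strategy is identified with its mean, a number in $[-1,1]$. For
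$x\in[-1,1]^d$, the notation $a\sim x$ means that $a\in\{-1,1\}^d$ has independent
coordinates and mean $x$.

\begin{definition}
The \emph{regret} of a player in a mixed profile is the largest expected payoff she
can get by changing only her own strategy, minus her current expected payoff. The
profile is an \emph{$\eps$-ANE} if every regret is at most $\eps$.
\end{definition}

Throughout the paper,
\[
\eps=\tfrac1{200},\quad \delta=10^{-3},\quad c=10^{-8},\quad
d=\lfloor n/2\rfloor,\quad q=\lfloor 2^{cn}\rfloor,\quad T=2q+1,\quad N=T+2.
\]
Inner products on $\mathbb{R}^d$ are normalized:
$\ip{x}{w}=\frac1d\sum_{i=1}^d x_iw_i$. We use Hoeffding's inequality \cite{Hoe63}
in the following form. For any fixed $x,w\in[-1,1]^d$,
\begin{equation}\label{eq:hoeffding}
\Pr_{a\sim x}\big[\,|\ip{a-x}{w}|>\delta\,\big]\le\rho,
\quad\text{where }\rho=2e^{-\delta^2d/2}.
\end{equation}
The case $x=0$ is that of a uniformly random sign vector. Since
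$N\le 5\cdot 2^{cn}$ and $\rho\le 2e^{-25c(n-1)}$, we may assume that $n$ is large
enough that
\begin{equation}\label{eq:large}
2N^2\rho<2^{-cn}\le\delta.
\end{equation}

\section{A Game from a Hidden Sequence}\label{sec:game}

Let $V=(v_0,\ldots,v_{T+1})$ be a sequence of $N$ vectors in $\{-1,1\}^d$. For
$a\in\{-1,1\}^d$ and $t\in[T]$, define the \emph{score}
\[
S_t(a)=\ip{a}{v_{t-1}+2v_t+4v_{t+1}}.
\]
The \emph{label} $\ell(a)$ is the largest $t\in[T]$ with $S_t(a)\ge 3/4$, or $0$ if
there is none.

The game $\calG_V$ has players $A_1,\ldots,A_d$ and $B_1,\ldots,B_d$. When they play
$a,b\in\{-1,1\}^d$, respectively,
\begin{equation}\label{eq:payoff}
A_i\text{ receives }\ \frac{1+a_ib_i}{2},\qquad\quad
B_i\text{ receives }\ \frac{2+b_i\big((v_{\ell(a)})_i-a_i\big)}{4}.
\end{equation}
All payoffs lie in $\{0,1/2,1\}$. If $n$ is odd, we add one player who always
receives $0$ and affects nobody, and we leave her out of the notation. A mixed
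profile is thus a pair $(x,y)$ of vectors in $[-1,1]^d$, with $x$ for the players
$A_i$ and $y$ for the players $B_i$.

\begin{lemma}\label{lem:gadget}
Let $(x,y)$ be an $\eps$-ANE of $\calG_V$, and let $z=\E_{a\sim x}[v_{\ell(a)}]$.
Then $|z_i-x_i|\le 6\eps$ for all $i\in[d]$.
\end{lemma}

\begin{proof}
Since $a$ and $b$ are independent, the regrets of $A_i$ and $B_i$ are
\[
r_i=\frac{|y_i|-x_iy_i}{2}\qquad\text{and}\qquad
r_i'=\frac{|z_i-x_i|-y_i(z_i-x_i)}{4}.
\]
As $y_iz_i\le|y_i|$, we get
$|z_i-x_i|=y_iz_i-x_iy_i+4r_i'\le 2r_i+4r_i'\le 6\eps$.
\end{proof}

Call $V$ \emph{nearly orthogonal} if $|\ip{v_s}{v_t}|\le\delta$ whenever $s\ne t$.
The next lemma is the main step.

\begin{lemma}\label{lem:end}
If $V$ is nearly orthogonal, then every $\eps$-ANE $(x,y)$ of $\calG_V$ satisfies
$\ip{x}{v_T}\ge 0.9$.
\end{lemma}

\begin{proof}
Draw $a\sim x$. Call an outcome $a$ \emph{typical} if it has positive probability and
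$|\ip{a-x}{v_t}|\le\delta$ for all $0\le t\le T+1$. By \eqref{eq:hoeffding} and
\eqref{eq:large}, $a$ fails to be typical with probability at most
$N\rho\le\delta$. For every integer $t$, let
\[
p_t=\Pr[\,\ell(a)=t\mid a\text{ is typical}\,].
\]

We first express the scores in terms of $p$. Conditioning on $a$ being typical
changes the mean of $v_{\ell(a)}$ from $z$ to $\sum_s p_sv_s$, and moves each
coordinate of this mean by at most $2\delta$. So by Lemma~\ref{lem:gadget}, each
coordinate of $x$ is within $6\eps+2\delta$ of that of $\sum_s p_sv_s$. By near
orthogonality, $\ip{\sum_s p_sv_s}{v_t}$ is within $\delta$ of $p_t$. Hence
\begin{equation}\label{eq:corr}
|\ip{x}{v_t}-p_t|\le 6\eps+3\delta=0.033\qquad\text{for all }0\le t\le T+1.
\end{equation}
For typical $a$ this gives $|\ip{a}{v_t}-p_t|\le 0.034<1/28$. Therefore, for all
typical $a$ and all $t\in[T]$,
\[
|S_t(a)-\sigma_t|<\tfrac14,\quad\text{where }\sigma_t=p_{t-1}+2p_t+4p_{t+1}.
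\]
By the definition of the label, two facts follow for each $t\in[T]$.
\begin{enumerate}
\item[(i)] If $p_t>0$, then some typical $a$ has $S_t(a)\ge3/4$, so
$\sigma_t\ge1/2$.
\item[(ii)] If $\sigma_t\ge1$, then every typical $a$ has $S_t(a)\ge3/4$, so $p_s=0$
for all $s<t$.
\end{enumerate}

Now let $m$ be the largest index with $p_m>0$. We apply (ii) to $m-1$, $m$ and $m+1$
in turn.
\begin{enumerate}
\item We have $p_{m-1}+p_m=1$. This is clear if $m\le1$. Otherwise, $p_{m+1}=0$ and
(i) give
\[
\sigma_{m-1}\ge 2p_{m-1}+4p_m=2\sigma_m\ge1,
\]
and (ii) excludes all labels below $m-1$.
\item We have $p_m=1$. This is clear if $m=0$. Otherwise
$\sigma_m\ge p_{m-1}+p_m=1$, and (ii) excludes all labels below $m$.
\item We have $m=T$. Otherwise $\sigma_{m+1}\ge p_m=1$, and (ii) gives $p_m=0$, a
contradiction.
\end{enumerate}
Thus $p_T=1$, and \eqref{eq:corr} gives $\ip{x}{v_T}\ge0.9$.
\end{proof}

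\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $v_0,\ldots,v_{T+1}$ are independent and uniform in $\{-1,1\}^d$.

\begin{lemma}\label{lem:hide}
Let $(x,y)$ be the output on $\calG_V$ of a deterministic algorithm that makes at
most $q$ queries. Then $\Pr_V[\,\ip{x}{v_T}>\delta\,]\le N^2\rho$.
\end{lemma}

\begin{proof}
We may assume that, whatever answers it receives, the algorithm makes exactly $q$
queries and outputs a mixed profile. Consider a simulated run in which the $k$th
query $(a^k,b^k)$ is answered by \eqref{eq:payoff}, except that $\ell(a^k)$ is
replaced by the largest $t\in[2k-1]$ with $S_t(a^k)\ge3/4$, or by $0$ if there is
none. Let $a^{q+1}\in[-1,1]^d$ be the $x$-part of the output of this run.

The $k$th simulated answer depends only on the $k$th query and on
$v_0,\ldots,v_{2k}$. By induction, for each $k\in[q+1]$ the vector $a^k$ is a
function of $v_0,\ldots,v_{2k-2}$, and so is independent of $v_s$ for
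$s\ge 2k-1$. By \eqref{eq:hoeffding} and a union bound, with probability at least
$1-N^2\rho$,
\begin{equation}\label{eq:blind}
|\ip{a^k}{v_s}|\le\delta\qquad
\text{for all $k\in[q+1]$ and all $s$ with $2k-1\le s\le T+1$.}
\end{equation}

Suppose that \eqref{eq:blind} holds. Then $S_t(a^k)\le7\delta<3/4$ whenever $k\le q$
and $2k\le t\le T$, so every simulated answer is the true answer in $\calG_V$. The
simulated run is therefore the real run, and $x=a^{q+1}$. Taking $k=q+1$ and
$s=2q+1=T$ in \eqref{eq:blind} gives $\ip{x}{v_T}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a randomized algorithm that makes at most $q$ queries, and fix its coins. By
\eqref{eq:hoeffding} and a union bound, $V$ fails to be nearly orthogonal with
probability at most $N^2\rho$. If $V$ is nearly orthogonal and the output $(x,y)$ is
an $\eps$-ANE of $\calG_V$, then $\ip{x}{v_T}\ge0.9$ by Lemma~\ref{lem:end}. By
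Lemma~\ref{lem:hide}, this last event has probability at most $N^2\rho$. So the
algorithm succeeds with probability at most $2N^2\rho<2^{-cn}$ over $V$.

The same bound holds after averaging over the coins. Hence there is a fixed $V$ such
that the algorithm succeeds on $\calG_V$ with probability less than $p=2^{-cn}$. We
conclude that $\QC_p(\ANE(n,\eps))\ge q+1>2^{cn}$.
\end{proof}

\begin{remark}
The same proof applies to profiles whose \emph{average} regret is at most $1/300$.
Indeed, \eqref{eq:corr} needs only $\frac1d\sum_i|z_i-x_i|\le6\eps$, and the proof of
Lemma~\ref{lem:gadget} bounds the left side by
$\frac1d\sum_i(2r_i+4r_i')\le\frac{4n}{300d}\le6\eps$ for $d\ge4$. In particular,
the lower bound survives if a $1/600$ fraction of the players play arbitrarily and
the rest have regret at most $1/600$. This recovers \cite[Corollary 1.9]{Rub16}.
\end{remark}

\section{Conclusion}\label{sec:conclude}

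The exponential query lower bound for approximate Nash equilibria follows from one
threshold rule on a random sequence, with no Brouwer function in between. We have not
optimized the constants. Uniform play is always a $(1/2)$-ANE of a binary-action
game, and it is natural to ask how close to $1/2$ other labeling rules can push
$\eps$. A second question is whether discrete labels can also shorten the
communication lower bounds of \cite{BR16,GR18}.

\end{document}
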